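\documentclass[final,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\bn}{\mathbf n}
\newcommand{\bo}{\mathbf o}

\begin{document}

\begin{frontmatter}

\title{Nets of circles with constant angle or constant radii\\ and a characterization of the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A curved framework can be built from repeated parts if its beams are circular arcs of fixed radii or cross at a fixed angle. We find all surfaces that contain two circular arcs through each point with a prescribed angle, with prescribed radii, or with a prescribed angle between their planes. This solves a problem of Skopenkov and Krasauskas. In particular, we prove the conjecture of Pottmann, Shi, and Skopenkov that a constant angle occurs only on Dupin cyclides, planes, and spheres. The same tools prove the conjecture of Ogiue and Takagi: a complete simply connected smooth surface with two circles through each point is a plane or a sphere. We assume neither that the surface is analytic nor that the arcs depend continuously on the point.
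\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec-intro}

Roofs and facades are often supported by two families of curved beams. Circular beams are the easiest to bend, and their cost drops further if parts repeat. When all beams of a family have one radius, a single machine setting produces them. When all beams cross at one angle, a single type of node joins them. When the planes of the beams meet at one angle, flat ribs can be slotted together in the same way everywhere. One would like to know which shapes remain available under each requirement.

Surfaces with two circles through each point have been classified up to M\"obius transformations \cite{SK}. That classification does not settle these questions. Radii and planes are not preserved by M\"obius transformations, and a surface may carry up to six families of circles, any two of which are candidates.

We therefore study the two families rather than the surface. In the linear model of M\"obius geometry they are described by a vector polynomial of low degree, and the scalar products of its values determine them up to a M\"obius transformation. A constant angle or constant radii make these scalar products invariant under a continuous group of changes of parameters, apart from one explicit case. The surface then has a continuous symmetry and is easy to identify.

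\subsection{Contributions and overview}

Our main results are three complete lists and one global theorem. Apart from planes and spheres, the lists are as follows.
\begin{itemize}
\item Circles meeting at a constant angle $\alpha$ occur only on Dupin cyclides. For each acute $\alpha$ there are at most two such surfaces up to M\"obius transformations (Theorem~\ref{th-angle}).
\item Circles of constant radii occur only on translational surfaces, elliptic cylinders, and an explicit family of quartics of revolution (Theorem~\ref{th-radii}).
\item Circles whose planes meet at a constant angle occur only on translational surfaces, quadrics, and quartics of revolution (Theorem~\ref{th-planes}).
\end{itemize}
The global theorem says that a complete simply connected smooth surface with two circles through each point is a plane or a sphere (Theorem~\ref{th-sphere}). There the two circles are allowed to be tangent.

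Section~\ref{sec-model} sets up the model. Section~\ref{sec-grid} brings two families of circles to one of two normal forms. Sections~\ref{sec-angle}, \ref{sec-radii}, and \ref{sec-planes} derive the three lists. Section~\ref{sec-global} treats simply connected surfaces, and Section~\ref{sec-conclusion} states some remaining questions.

\subsection{Previous work}

\textbf{Surfaces with several circles.} Surfaces with two families of cospherical circles are Darboux cyclides \cite{Coolidge}, and these can contain six circles through a point \cite{Blum}. Schicho \cite{Schicho} classified surfaces with two families of conics. Skopenkov and Krasauskas \cite{SK} proved that an analytic surface with two analytic families of circles is a M\"obius image of a Darboux cyclide or of a Euclidean or Clifford translational surface; see also \cite{Lubbes,FLS}. Kataoka and Takeuchi \cite{KT} obtained analyticity from weaker smoothness assumptions for continuous families. The two normal forms in Section~\ref{sec-grid} are due to \cite{Coolidge} and \cite{Schicho,SK}. We derive them again because our hypotheses are weaker.

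\textbf{Metric constraints.} Frameworks of circular arcs with repeated parts were studied in \cite{CAS,PSS}. Ivey \cite{Ivey} confirmed a conjecture of Pinkall by showing that two \emph{orthogonal} families of circles lie on a Dupin cyclide. Pottmann, Shi, and Skopenkov \cite[\S3.2]{PSS} conjectured the same for every constant angle. The three constraints considered here are posed together as an open problem at the end of \cite{SK}. To our knowledge, only the right angle had been settled. The surfaces swept by a rotating circle, which appear in two of our lists, were studied by Ogiue and Takeuchi \cite{Hula}.

\textbf{Characterizations of the sphere.} Ogiue and Takagi \cite{OT} proved that two \emph{tangent} circles through each point force a surface to be part of a plane or a sphere. They conjectured that tangency is unnecessary for complete simply connected surfaces. The conclusion was obtained by Takeuchi \cite{Takeuchi} for three circles through each point, and by Miyaoka and Takeuchi \cite{MT} for two everywhere transversal circles. We know of no earlier proof without such an additional assumption.

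\section{A linear model of the space of spheres}\label{sec-model}

By a \emph{surface} we mean a $2$-dimensional embedded $C^1$ submanifold of $\R^3$. A \emph{circle} has finite positive radius, and an arc \emph{through} a point contains that point in its interior. A set is \emph{spherical} if it lies in a sphere or a plane. Two circles are \emph{cospherical} if their union is spherical. Angles between lines or planes are taken in $[0,\pi/2]$.

\subsection*{Definition of the model}

Equip the space of vectors $X=(\xi,w,\zeta)\in\R^3\times\R\times\R$ with the form
$$\ip XX=|\xi|^2-w\zeta$$
of signature $(4,1)$. We write $\xi(X)$ and $w(X)$ for the first two components. A totally isotropic subspace has dimension at most $1$ over $\R$ and at most $2$ over $\C$.

A point $p\in\R^3$ is represented by the null vector $\hat p=(p,1,|p|^2)$, and the point at infinity by $(0,0,1)$. A vector $\sigma$ with $\ip\sigma\sigma>0$ represents the sphere or plane $\ip{\hat p}{\sigma}=0$. If $w(\sigma)=1$, its squared radius is $\ip\sigma\sigma$. Isometries of the form act as M\"obius transformations, and those preserving $w$ act as Euclidean motions.

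A circle spans a $3$-dimensional subspace $E$. The positive definite plane $E^\perp$ consists of the spheres containing it. We use three elementary facts.
\begin{itemize}
\item[(F1)] If $\sigma$ and $\sigma'$ pass through $p$, then the gradients of $\ip{\hat p}{\sigma}$ and $\ip{\hat p}{\sigma'}$ at $p$ have scalar product $\ip\sigma{\sigma'}$.
\item[(F2)] If $X$ is a variable null vector and $p=\xi/w$, then $|dp|^2=\ip{dX}{dX}/w^2$.
\item[(F3)] If the circle has radius $r$, then the form $\ip\sigma\sigma-r^2w(\sigma)^2$ is nonnegative of rank $1$ on $E^\perp$. Indeed, $r$ is the radius of the smallest sphere containing the circle.
\end{itemize}

\subsection*{Symmetric polynomials}

We regard a polynomial of degree at most $k$ in $u$ also as a binary form of degree $k$, so that $u=\infty$ may be a root. Then $u-u'$ becomes a determinant and is invariant under $SL_2(\R)$. For a quadratic form $\mu(u)$ we write $\mu(u,u')$ for its polar form. Every real quadratic form is preserved by a one-parameter subgroup of $SL_2(\R)$ acting nontrivially on the projective line.

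\begin{lemma}\label{l-gram}
Let a real polynomial $\Gamma(u,v;u',v')$ be symmetric under $(u,v)\leftrightarrow(u',v')$ and vanish for $(u,v)=(u',v')$.
\begin{enumerate}
\item[\textup{(i)}] If $\Gamma$ has degree at most $1$ in each variable, then $\Gamma=\kappa(u-u')(v-v')$ for a constant $\kappa$.
\item[\textup{(ii)}] If $\Gamma$ has degree at most $2$ in each variable, then
\begin{equation}\label{eq-gram}
\Gamma=(u-u')^2\Lambda(v,v')+2(u-u')(v-v')F(u,u';v,v')+(v-v')^2M(u,u').
\end{equation}
Here $\Lambda,F,M$ are symmetric under $u\leftrightarrow u'$ and under $v\leftrightarrow v'$, and have degrees at most $2,1,2$ respectively in each variable.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $\Gamma$ into a part which is odd under both $u\leftrightarrow u'$ and $v\leftrightarrow v'$, and a part which is even under both. The odd part is divisible by $(u-u')(v-v')$.

Let $\rho$ be the map which sets $u'=u$ in a symmetric polynomial of $u,u'$. It is injective in degree $1$, and in degree $2$ its kernel is spanned by $(u-u')^2$. The even part lies in the kernel of $\rho\otimes\rho$, which is spanned by the tensors having a factor in $\ker\rho$.
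\end{proof}

\section{Surfaces containing a grid of circles}\label{sec-grid}

In this section we pass from individual arcs to polynomial families. Let $Q\subset\C P^4$ be the quadric $\ip XX=0$. We identify a circle with the smooth conic in $Q$ containing it, and with the corresponding point $E$ of the Grassmannian.

\subsection*{The two normal forms}

\begin{proposition}\label{p-normal}
Let two transversal circular arcs contained in a surface $\Phi$ be chosen through each point $p$ of a nonmeager subset of $\Phi$. Denote their circles by $a_p$ and $b_p$. Then there are a nonempty open set $U\subset\Phi$ and a dense set $T\subset U$ of such points for which $a_p$ meets $b_q$ for all $p,q\in T$.

Moreover, either $U$ is spherical, or all these circles lie in an irreducible algebraic surface $Y\supset U$, defined over $\R$ and contained in no hyperplane. In the latter case one of the following holds.
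\begin{enumerate}
\item[\textup{(S)}] There is a real polynomial $\sigma(u,v)=\sigma_{00}+\sigma_{10}u+\sigma_{01}v+\sigma_{11}uv$ with linearly independent vector coefficients. For $p\in T$ the spheres containing $a_p$ are spanned by $\sigma(\cdot,v(p))$, and those containing $b_p$ by $\sigma(u(p),\cdot)$.
\item[\textup{(X)}] There is a birational parametrization of $Y$ by a real null vector polynomial $X(u,v)$ of degree $2$ in each variable, whose components have no common factor. For $p\in T$ the circles $a_p$ and $b_p$ are the curves $v=v(p)$ and $u=u(p)$.
\end{enumerate}
In both cases the pairs $(u(p),v(p))$ are Zariski dense in the plane. Case \textup{(S)} holds whenever each $a_p$ is cospherical with each $b_q$.
\end{proposition}

\begin{proof}
\emph{Step 1: a grid.} Work in a part of $\Phi$ which is a graph over a plane. For each $p$ there are rational linear coordinates $(x_1,x_2)$ in that plane and a rational $\delta>0$ with the following property. The first arc contains a graph $x_2=f(x_1)$ over $|x_1-p_1|\le\delta$, the second contains a graph $x_1=g(x_2)$ over $|x_2-p_2|\le\delta$, and $|f'|,|g'|<1/10$.

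There are countably many such data. Hence one of them serves a set $T$ which is dense in an open set $U$, and we may take $U$ of diameter less than $\delta/10$. By the contraction principle, $a_p$ crosses $b_q$ for all $p,q\in T$, at a point $m(p,q)$ which tends to $q$ as $p\to q$. If $p$ approaches $q$ roughly in the $x_2$-direction, then $m(p,q)\ne q$. So each $b_q$ contains infinitely many crossing points.

To \emph{shrink} $T$ means to replace it by a subset which is dense in a smaller nonempty open set. Let $A$ and $B$ be the Zariski closures of $\{a_p\}$ and $\{b_p\}$ in the Grassmannian. By Noetherianity we may assume that shrinking no longer changes them. Then they are irreducible, because a finite union of nowhere dense sets is nowhere dense. They are defined over $\R$.

\emph{Step 2: an algebraic surface.} Let $Y$ be the closure of the union of the smooth conics of $A$. It is irreducible and contains $U$. It contains infinitely many points of each $b_q$, hence all of $b_q$. By symmetry, $Y$ is also swept by $B$.

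Suppose that $Y=Q$. The variety of pairs $(m,a)$ with $m\in a$ and $a\in A$ smooth has dimension $\dim A+1$. Its fibers over $Q$ have dimension at most $\dim A-2$ outside a proper closed set $Z$. They have dimension at most $\dim A-1$ outside the finite set $Z_0$ of points common to all the conics. Take $q\in T\setminus Z_0$ with $b_q\not\subset Z$. Then the conics meeting $b_q\setminus Z_0$ form a set of dimension less than $\dim A$. But this set contains $a_p$ for all $p\in T$ close to $q$, which contradicts the choice of $A$.

Thus $Y$ is a surface. If it lies in a hyperplane, then $U$ is spherical. Assume from now on that it does not.

\emph{Step 3: cospherical circles.} Suppose that each $a_p$ is cospherical with each $b_q$. View the planes $E^\perp$ as lines in projective $4$-space. Then each line of $A$ meets each line of $B$. The lines of $A$ have no common point, since $Y$ lies in no hyperplane.

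If the lines of $A$ met pairwise, they would therefore lie in a plane $\Pi$, and so would the lines of $B$. All points $p\in a_p\cap b_p$ would then lie in the finite set $Q\cap\Pi^\perp$, which is absurd. Hence general lines of $A$ are pairwise skew, and likewise for $B$.

Two skew lines of $B$ span a $3$-space. It contains all lines of $A$, and hence all lines of $B$. The transversals of three pairwise skew lines in a $3$-space form a regulus. So $A$ and $B$ are the two reguli of a smooth real quadric. This is (S).

\emph{Step 4: noncospherical circles.} In the remaining case general conics $a\in A$ and $b\in B$ have just one common point. Every surface in $Q$ is cut out by a hypersurface, so $\deg Y$ is even and at least $4$. On a resolution of $Y$ let $H$ be the hyperplane class, $K$ the canonical class, and $a$ the class of a general conic of $A$. Then $H\cdot a=2$ and $a^2\ge0$.

Suppose that $a^2>0$. The Hodge index theorem gives $H^2=4$, $a^2=1$, and $H\equiv2a$. By adjunction $K\cdot a=-3$, so $(K+H)\cdot H=-2$. Thus a general hyperplane section of $Y$ is rational. As an intersection of two quadrics it has arithmetic genus $1$, so it has exactly one singular point. Hence the singular curve of $Y$ is a single line, necessarily real. This is impossible, because $Q$ contains no real line.

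So $a^2=0$, and a general point of $Y$ lies on exactly one general conic of $A$. The same holds for $B$. Thus $A$ and $B$ are curves, and we obtain a rational map $Y\dashrightarrow A\times B$ defined over $\R$. It is dominant because $a_p\ne b_p$, and birational because $a\cap b$ is one point. Restricting it to a general real circle of each family shows that $A$ and $B$ are birational to the real projective line. The inverse map is the required $X(u,v)$. It has degree $2$ in each variable because it parametrizes general conics birationally. After discarding a nowhere dense part of $T$, we get (X).

Finally, in both cases $(u(p),v(p))$ determines $p\in a_p\cap b_p$ up to two choices. If these pairs lay on an algebraic curve, so would $T$. But $T$ is dense in $U$.
\end{proof}

In case (X) we apply Lemma~\ref{l-gram}(ii) to $\Gamma=-2\ip{X(u,v)}{X(u',v')}$. Expanding \eqref{eq-gram} near the diagonal shows that the diagonal values of $\Lambda,F,M$ are
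\begin{equation}\label{eq-metric}
\Lambda(v)=\ip{X_u}{X_u},\qquad F(u,v)=\ip{X_u}{X_v},\qquad M(u)=\ip{X_v}{X_v}.
\end{equation}
Thus $\Lambda$ and $M$ are nonzero nonnegative quartic forms, each in one variable only.

\subsection*{From a piece to the whole surface}

The piece $U$ always satisfies a polynomial equation of degree at most $8$. In case (S) the equation is $\det\big(\ip{\hat p}{\sigma_{ij}}\big)=0$. In case (X) the bound holds because two curves of bidegree $(2,2)$ have intersection number $8$.

\begin{lemma}\label{l-global}
Let $\Phi$ be a connected $C^\infty$ surface. Suppose that each nonempty open subset of $\Phi$ contains a smaller one on which a nonzero polynomial of degree at most $8$ vanishes. Then $\Phi$ is real analytic and lies in an irreducible algebraic surface.
\end{lemma}

\begin{proof}
Let $I_p$ be the ideal of real polynomials whose restriction to $\Phi$ has zero Taylor series at $p$. It is prime. It contains no nonzero polynomial in two coordinates that parametrize $\Phi$ near $p$. Taking a limit of normalized polynomials shows that it has a nonzero element of degree at most $8$. Hence $I_p$ is generated by an irreducible polynomial $P_p$ of degree at most $8$.

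The same limit argument shows that the sets $\{\deg P_p\le k\}$ are closed. So the set $\Omega$ on which the degree takes its maximum $D$ is open.

Near a point of $\Omega$, the line $\R P_p$ is the kernel of a jet map of fixed finite order on polynomials of degree at most $D$. Hence $P_p$ can be chosen to depend smoothly on $p$. Differentiate with respect to $p$ the identities saying that all derivatives of $P_p|_\Phi$ vanish at $p$. We see that the derivatives of the map $p\mapsto P_p$ lie in $I_p$, so they are proportional to $P_p$.

Thus one polynomial $P$ serves a whole component of $\Omega$. It belongs to $I_p$ on the closure of this component, and generates $I_p$ there because it is irreducible. So the component is closed and equals $\Phi$.

Locally $\Phi$ is now the graph of a $C^\infty$ function satisfying a polynomial equation. Such a function is semialgebraic, and a $C^\infty$ semialgebraic function is analytic \cite[\S8.1]{BCR}.
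\end{proof}

In Sections~\ref{sec-angle}--\ref{sec-planes} we apply Proposition~\ref{p-normal} in an arbitrary open subset of $\Phi$, assume that $U$ is not spherical, and identify $Y$. By Zariski density, a constraint imposed at the points of $T$ holds identically in $(u,v)$.

This describes a $C^1$ surface near each point of an open dense subset. By Lemma~\ref{l-global}, a connected $C^\infty$ surface lies entirely in one $Y$. To state the results briefly, we say that $\Phi$ \emph{is made of} surfaces from a list if both of the following hold:
\begin{itemize}
\item each point of an open dense subset has a neighborhood contained in a surface from the list;
\item if $\Phi$ is connected and $C^\infty$, then all of $\Phi$ is contained in one surface from the list.
\end{itemize}
In case (X) the real points of $Y$ outside a curve have real parameters. So it makes no difference whether a surface in a list is given by its equation or as the closure of the image of $X$.

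\section{Circles meeting at a constant angle}\label{sec-angle}

Assume that $a_p$ and $b_p$ meet at $p$ at an angle $\alpha\in(0,\pi/2]$. We construct a two-dimensional abelian group of symmetries of $Y$ and then list the orbits of such groups.

\subsection*{Symmetry in case \textup{(S)}}

Put $\Lambda=|\sigma\wedge\sigma_u|^2$ and $M=|\sigma\wedge\sigma_v|^2$. These nonzero polynomials depend only on $v$ and only on $u$ respectively. Let $n,n_1,n_2$ be the gradients at $p$ of the equations of $\sigma,\sigma_u,\sigma_v$. The two circles have tangents $n\times n_1$ and $n\times n_2$. Since $(n\times n_1)\times(n\times n_2)=\det(n,n_1,n_2)\,n$, fact (F1) gives
$$\sin^2\alpha\cdot\Lambda(v)M(u)=\ip\sigma\sigma\cdot\operatorname{Gram}(\sigma,\sigma_u,\sigma_v),$$
where the last factor is the Gram determinant. By unique factorization, $\ip\sigma\sigma=\mu(u)\lambda(v)$ for real quadratic forms $\mu,\lambda$. Lemma~\ref{l-gram}(i) now yields
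$$\ip{\sigma(u,v)}{\sigma(u',v')}=\mu(u,u')\lambda(v,v')+\kappa(u-u')(v-v').$$

Let $G$ be the product of one-parameter subgroups of $SL_2(\R)$ preserving $\mu$ and $\lambda$. The rule $\sigma(u,v)\mapsto\sigma(gu,hv)$ defines an isometric action of $G$ on the hyperplane $V$ spanned by $\sigma$.

If $V$ is nondegenerate, extend the action by the identity on $V^\perp$. If $V=s^\perp$ with $s$ null, each isometry extends by Witt's theorem. The extension is unique, because an isometry fixing $V$ pointwise has the form $X\mapsto X+c\ip Xs s$, and this forces $c=0$. In either case $G$ acts by M\"obius transformations and permutes the circles of each family. So it preserves $Y$. A general orbit in $Y$ is two-dimensional, because $(gu,hv)$ fills an open set.

\subsection*{Symmetry in case \textup{(X)}}

By (F2) and \eqref{eq-metric}, we have $F^2=\cos^2\alpha\cdot\Lambda(v)M(u)$. We claim that
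\begin{equation}\label{eq-squares}
\Lambda=\lambda^2,\qquad M=\mu^2,\qquad F=\cos\alpha\cdot\mu\lambda
\end{equation}
for real quadratic forms $\lambda(v)$ and $\mu(u)$. For $\alpha<\pi/2$ this follows from unique factorization.

For $\alpha=\pi/2$ the middle term of \eqref{eq-gram} vanishes. Regard $\Gamma$ as a bilinear form in the nine monomials $u^iv^j$. It has rank at most $5$. Its matrix is $\eta\otimes\Lambda+M\otimes\eta$, where $\eta$ is the nondegenerate $3\times3$ matrix of $(u-u')^2$. Hence the equation
$$(\eta^{-1}\Lambda)Z+Z(M\eta^{-1})=0$$
for a $3\times3$ matrix $Z$ has at least $4$ independent solutions.

If $M\eta^{-1}$ had a cyclic vector, then $Z$ would be determined by its value on that vector, leaving at most $3$ independent solutions. So $M\eta^{-1}$ has an eigenspace of dimension at least $2$. The eigenvalue $\kappa$ is multiple, hence real. Then $M-\kappa\eta$ is symmetric of rank at most $1$, so the nonnegative quartic $M(u)$ is a square. The same argument applies to $\Lambda$. This proves \eqref{eq-squares}.

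The diagonal values determine $F(u,u';v,v')$. They determine $M(u,u')$ and $\Lambda(v,v')$ up to multiples of $(u-u')^2$ and $(v-v')^2$. So $\Gamma$ is a polynomial in
$$u-u',\qquad v-v',\qquad \mu(u,u'),\qquad\lambda(v,v').$$
It is therefore invariant under the group $G$ defined above. Since the values of $X$ span $\R^5$, the rule $X(u,v)\mapsto X(gu,hv)$ defines an isometric action of $G$. Again $G$ preserves $Y$ and has a two-dimensional orbit in it.

\subsection*{Reconstruction of the surface}

A connected abelian group of M\"obius transformations of $S^3$ fixes a point of hyperbolic $4$-space or of its boundary \cite[\S5.5]{Ratcliffe}. In the first case it is conjugate to a subgroup of the maximal torus of $SO(4)$. Its orbits then lie in the tori
$$T_\beta=\{(e^{i\varphi}\cos\beta,\ e^{i\psi}\sin\beta)\}\subset S^3.$$
In the second case we may assume that the group consists of similarities of $\R^3$. There are three possibilities.
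\begin{itemize}
\item Some element is not an isometry. Its unique fixed point is fixed by the whole group, and the rotational parts share an axis. The orbits lie in cones of revolution or planes.
\item All elements are isometries, and one of them is not a translation. Its axis is invariant, so the orbits lie in cylinders of revolution.
\item All elements are translations. A two-dimensional orbit is a plane.
\end{itemize}

The torus $T_\beta$ projects stereographically to a ring torus whose radii have ratio $\sin\beta$. M\"obius images of ring tori and of cones and cylinders of revolution are the \emph{Dupin cyclides}.

The circles and lines on these surfaces are classical. A cone or cylinder of revolution has only parallels and rulings, and they are orthogonal. The torus $T_\beta$ has the circles $\varphi=\mathrm{const}$ and $\psi=\mathrm{const}$, and the Villarceau circles $\varphi\pm\psi=\mathrm{const}$. Its metric is $\cos^2\beta\,d\varphi^2+\sin^2\beta\,d\psi^2$. So the angles between these families are $\pi/2$, $\beta$, $\pi/2-\beta$, and $\min(2\beta,\pi-2\beta)$. Since $T_\beta$ is congruent to $T_{\pi/2-\beta}$, the first list is complete.

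\begin{theorem}[constant angle]\label{th-angle}
Let $0<\alpha\le\pi/2$. Suppose that through each point of a surface there pass two circular arcs contained in it and meeting there at the angle $\alpha$. Then the surface is made of planes, spheres, and Dupin cyclides. If $\alpha<\pi/2$, the cyclides are M\"obius images of the ring tori with ratio of radii $\sin\alpha$ or $\sin(\alpha/2)$.
\end{theorem}

Conversely, all these surfaces carry two such families, if one allows the circles that a M\"obius transformation turns into lines.

\section{Circles of constant radii}\label{sec-radii}

Now assume that $a_p$ has radius $r$ and $b_p$ has radius $R$, where $r\le R$. A \emph{translational surface} is a set $\{p+q:p\in a,\ q\in b\}$, where $a$ and $b$ are circles in nonparallel planes. We show that $Y$ is translational or admits a one-parameter group of Euclidean motions.

\subsection*{Reduction to two cases}

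Call a family of circles \emph{linear} if its planes $E_t^\perp$ are spanned by two real vectors of degree at most $1$ in $t$. In case (S) both families are linear.

\begin{lemma}\label{l-types}
In case \textup{(X)}, either one of the two families is linear, or $\Lambda$ and $M$ are squares of definite quadratic forms.
\end{lemma}

\begin{proof}
First, a family is linear if the Pl\"ucker coordinates of $E_t$ have degree at most $2$. Indeed, the planes $E_t^\perp$ then form a bundle $\mathcal O(-i)\oplus\mathcal O(-j)$ on the real projective line, with $i,j\ge0$ and $i+j\le2$. A trivial summand would put $Y$ in a hyperplane, so $i=j=1$.

Write $X=X_0(v)+X_1(v)u+X_2(v)u^2$. By \eqref{eq-gram},
$$-2\ip{X(u,v)}{X(u',v)}=(u-u')^2\Lambda(v).$$
So at each root of $\Lambda$ the vectors $X_0,X_1,X_2$ span a totally isotropic subspace.

Suppose that $\Lambda$ has no real root and is not a square. Then it has four distinct roots. The trivector $X_0\wedge X_1\wedge X_2$ has degree $6$ and vanishes at all four. Hence the family $v=\mathrm{const}$ is linear.

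Suppose that $\Lambda$ has a real root, say $v=0$. Then
$$X=\phi(u)X_*+vX'(u)+v^2X''(u),$$
where $X_*\ne0$ is a constant null vector and $\phi\ne0$. Put $\chi=\ip{X_*}{X''}$. The identity $\ip XX=0$ gives
$$\ip{X_*}{X'}=\ip{X'}{X''}=\ip{X''}{X''}=0,\qquad \ip{X'}{X'}=-2\phi\chi.$$
Here $\chi\ne0$, because $\ip{X'}{X'}=M$. At a root of the quadratic form $\chi$ the three vectors span a totally isotropic subspace, so $X_*\wedge X'\wedge X''$ vanishes. At a real root it vanishes to second order, because both $X'$ and $X''$ become proportional to $X_*$. A double root is real. So this trivector, of degree $4$, is divisible by $\chi$, and the family $u=\mathrm{const}$ is linear.

The same arguments apply to $M$.
\end{proof}

\subsection*{Linear families}

\begin{lemma}\label{l-linear}
If a linear family of circles of constant radius $r$ sweeps $Y$, then $Y$ is invariant under a nontrivial one-parameter group of Euclidean motions.
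\end{lemma}

\begin{proof}
Write $E_t^\perp=\{\sigma(s,t):s\in\R^2\}$, where $\sigma$ is bilinear in $s,t\in\R^2$. Put $[s,t]=\det(s,t)$. The quadratic form
$$N=\ip\cdot\cdot-r^2w^2=|\xi|^2-w(\zeta+r^2w)$$
has signature $(4,1)$. By (F3), the discriminant of $N(\sigma(s,t))$ with respect to $s$ vanishes identically. By Gauss's lemma, $N(\sigma(s,t))$ equals either $\phi(t)[s,s_*]^2$ with constant $s_*\ne0$, or the square of a nondegenerate bilinear form.

In the first case the vectors $\sigma(s_*,t)$ span a real totally $N$-isotropic subspace. Then they are all proportional, and $Y$ lies in a hyperplane. So the second case holds, and after a linear change of $s$ we have $N(\sigma(s,t))=[s,t]^2$. By Lemma~\ref{l-gram}(i), the polar form of $N$ satisfies
\begin{equation}\label{eq-N}
N\big(\sigma(s,t),\sigma(s',t')\big)=[s,t][s',t']+\kappa[s,s'][t,t'].
\end{equation}

Let $V$ be the span of the vectors $\sigma(t,t)$. Their $N$-products are $\kappa[t,t']^2$. If $\kappa=0$, they are all proportional, which is again impossible. So $V$ is $3$-dimensional and $N$-nondegenerate. By \eqref{eq-N}, the antisymmetric part of $\sigma$ is $N$-orthogonal to $V$.

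Let $SL_2(\R)$ act on $V$ by $\sigma(t,t)\mapsto\sigma(gt,gt)$, and trivially on the $N$-orthogonal complement. This action preserves $N$ and sends $\sigma(s,t)$ to $\sigma(gs,gt)$. A one-parameter subgroup preserving the quadratic form $w(\sigma(t,t))$ preserves $w$, and hence also $\ip\cdot\cdot$. It consists of Euclidean motions and permutes the circles.
\end{proof}

\subsection*{The remaining case}

By Lemmas~\ref{l-types} and \ref{l-linear}, it remains to treat case (X) with $\Lambda$ and $M$ proportional to $(1+v^2)^2$ and $(1+u^2)^2$, after a change of parameters. Put $u=\tan(\varphi/2)$ and $v=\tan(\psi/2)$, and divide $X$ by $(1+u^2)(1+v^2)$. Now $X$ is a trigonometric polynomial of degree $1$ in each of $\varphi$ and $\psi$. Both $\ip{X_\varphi}{X_\varphi}$ and $\ip{X_\psi}{X_\psi}$ are positive constants.

For fixed $\psi$ write $w(X)=w_0+w_1\cos\varphi+w_2\sin\varphi$. By (F2), the length of the circle is a constant times
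$$\int_0^{2\pi}\frac{d\varphi}{|w|}=\frac{2\pi}{\sqrt{w_0^2-w_1^2-w_2^2}}.$$
So $w_0^2-w_1^2-w_2^2$ is a constant $c>0$. With $e_\varphi=(\cos\varphi,\sin\varphi)$, write
$$w(X)=k+f\cdot e_\psi+g\cdot e_\varphi+e_\varphi\cdot De_\psi,$$
where $f,g\in\R^2$ and $D$ is a $2\times2$ matrix. Our condition reads $(k+f\cdot e_\psi)^2-|g+De_\psi|^2=c$. Together with its analogue for the other family it gives, for some numbers $s$ and $t$,
$$kf=D^Tg,\quad D^TD=ff^T+sI,\quad c=k^2-|g|^2-s,\quad kg=Df,\quad DD^T=gg^T+tI.$$
Comparing the eigenvalues of $D^TD$ and $DD^T$, we get $s=t$ and $|f|=|g|$. Also $k^2f=D^TDf=(|f|^2+s)f$, that is, $cf=0$. Thus $f=g=0$, and $D$ is a multiple of an orthogonal matrix. After a shift and possibly a reflection of $\psi$,
$$w(X)=k+m\cos(\varphi+\psi).$$

Expand
$$X=\bo+2\operatorname{Re}\big(\ba e^{i\varphi}+\bb e^{-i\psi}+\bc e^{i(\varphi-\psi)}+\bd e^{i(\varphi+\psi)}\big).$$
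Then $w(\ba)=w(\bb)=w(\bc)=0$ and $w(\bd)=m/2$. The coefficient of $e^{i\varphi}$ is $\bd e^{i\psi}+\ba+\bc e^{-i\psi}$. It is a null vector, because $\ip XX=0$. Its product with its conjugate is constant, because $\ip{X_\varphi}{X_\varphi}$ is. The same holds for the coefficient $\bc e^{i\varphi}+\bb+\bar\bd e^{-i\varphi}$ of $e^{-i\psi}$. Comparing Fourier coefficients, we find that $\ba,\bb,\bc,\bd$ are null and
\begin{gather}
\ip\ba\bc=\ip\bb\bc=\ip\bd\ba=\ip\bd{\bar\bb}=\ip\bd\bc=\ip\bd{\bar\bc}=0,\label{eq-f1}\\
\ip\ba{\bar\bc}=-\ip\bd{\bar\ba},\qquad \ip\bc{\bar\bb}=-\ip\bd\bb.\label{eq-f2}
\end{gather}
We use repeatedly that two orthogonal null vectors in $\C^3$ are proportional.

\emph{Case $m=0$.} The products in \eqref{eq-f1}--\eqref{eq-f2} depend only on the components $\xi\in\C^3$. Suppose that $\xi(\bc)\ne0$. Then $\xi(\ba),\xi(\bb),\xi(\bd)$ are multiples of $\xi(\bc)$. Equation \eqref{eq-f1} gives $\xi(\bd)=0$, and then \eqref{eq-f2} gives $\xi(\ba)=\xi(\bb)=0$. The surface would degenerate to a curve. So $\xi(\bc)=0$. Replacing $\psi$ by $-\psi$, we also get $\xi(\bd)=0$. Thus $Y$ is translational, with generating circles of radii $r$ and $R$.

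For $m\ne0$ the map $\xi$ identifies the subspace $\Pi=\{w=0\}\cap\bd^\perp$ isometrically with $\C^3$. By \eqref{eq-f1}, it contains $\ba,\bar\bb,\bc,\bar\bc$.

\emph{Case $m\ne0$, $\bc\ne0$.} By \eqref{eq-f1}, $\ba$ is a multiple of $\bc$, and $\bar\bb$ is a multiple of $\bar\bc$. The right-hand sides of \eqref{eq-f2} then vanish. Since $\ip\bc{\bar\bc}>0$, we get $\ba=\bb=0$. The coefficient of $e^{i(\varphi-\psi)}$ in $\ip XX$ gives $\ip\bo\bc=0$. Put $\bn=\bc$.

\emph{Case $m\ne0$, $\bc=0$.} By \eqref{eq-f2}, $\Pi$ also contains $\bar\ba$ and $\bb$. The coefficients of $e^{i(\varphi-\psi)}$, $e^{i\varphi}$, and $e^{-i\psi}$ in $\ip XX$ give
$$\ip\ba\bb=\ip\bo\ba=\ip\bo\bb=0.$$
So $\ba$ and $\bb$ are proportional. They do not both vanish, since $Y$ is a surface. Let $\bn$ be a nonzero one of them.

In the last two cases the vectors $\operatorname{Re}\bn$ and $\operatorname{Im}\bn$ span a positive definite plane. It lies in $\{w=0\}$ and is orthogonal to $\bo,\bd,\bar\bd$. The rotations of this plane are therefore Euclidean motions, and they take $X(\varphi,\psi)$ to $X(\varphi+t,\psi-t)$. So $Y$ again admits a one-parameter group of motions.

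\subsection*{Cylinders and surfaces of revolution}

A helix is Zariski dense in its cylinder. So if $Y$ admits a one-parameter group of motions, it admits a group of translations or a group of rotations.

In the first case $Y$ is a cylinder over a circle, that is, an elliptic cylinder. Every circle on it has radius equal to the major semiaxis. There are two circles through each point exactly when the cylinder is not one of revolution.

Now let $Y$ be invariant under rotations about the $z$-axis. The fibers of the map $\pi(p)=(|p|^2/2,\,z)$ are the parallels. Take a circle in $Y$ which is not a parallel. We may assume that it has center $(a,0,0)$, radius $\rho$, and unit normal $n$. Put $s=a^2+\rho^2$.

The map $\pi$ is affine on this circle. The image is the ellipse $\{(s/2,0)+\Sigma^{1/2}e:|e|=1\}$, where
\begin{equation}\label{eq-Sigma}
\Sigma=\operatorname{diag}\big(\rho^2(s-\rho^2),\,\rho^2\big)-\nu\nu^T,\qquad
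\nu=\rho\,(an_1,\,n_3)^T,\qquad \det\Sigma=\rho^4a^2n_2^2.
\end{equation}
If the ellipse were degenerate, $Y$ would be spherical. So $an_2\ne0$, which means that the axis of the circle is skew to the $z$-axis. The real surface is the preimage of the ellipse.

Any other circle in $Y$, except for the parallels, maps onto the same ellipse. So its center also has height $0$, and it gives the same $s$ and $\Sigma$. Conversely, any representation \eqref{eq-Sigma} of a positive definite $\Sigma$ comes from a circle of radius $\rho$. Indeed, definiteness gives $\rho^2<s$ and $n_1^2+n_3^2<1$. Only finitely many parallels have a given radius, so we may disregard them.

\emph{Equal radii.} For a given $\rho$, the vector $\nu$ is determined up to sign. So up to rotation there are two circles of radius $\rho$, mirror images of each other. They coincide exactly when $\nu=0$, that is, when the plane of the circle contains the $z$-axis.

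\emph{Different radii.} Put $\delta=R^2-r^2>0$. Write the vectors $\nu$ belonging to $r$ and $R$ as $\sqrt\delta\,\nu'$ and $\sqrt\delta\,\nu''$. Subtracting the two representations \eqref{eq-Sigma}, we get
$$\nu''\nu''^{\,T}-\nu'\nu'^{\,T}=\operatorname{diag}(s-r^2-R^2,\,1).$$
Up to sign, the solutions are
$$\nu'=(h\cosh\theta,\,\sinh\theta)^T,\qquad \nu''=(h\sinh\theta,\,\cosh\theta)^T,\qquad s=r^2+R^2-h^2.$$
With $g=\sqrt\delta\sinh\theta$, this gives
$$\Sigma_{11}=r^2R^2-h^2(R^2+g^2),\qquad \Sigma_{12}=-gh\sqrt{\delta+g^2},\qquad \Sigma_{22}=r^2-g^2,$$
and $\det\Sigma=r^2R^2(r^2-g^2-h^2)$. So $\Sigma$ is positive definite exactly when $g^2+h^2<r^2$. Writing out the equation of the ellipse, we obtain the second list.

\begin{theorem}[constant radii]\label{th-radii}
Let $0<r\le R$. Suppose that through each point of a surface there pass two transversal circular arcs of radii $r$ and $R$ contained in it. Then the surface is made of the following:
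\begin{enumerate}
\item planes, and spheres of radius at least $R$;
\item translational surfaces generated by circles of radii $r$ and $R$;
\item for $r=R$, noncircular elliptic cylinders with major semiaxis $r$;
\item for $r=R$, surfaces swept by a circle of radius $r$ rotating about a line which is skew to the axis of the circle and does not lie in its plane;
\item for $r<R$, surfaces congruent to the quartics of revolution
$$(r^2-g^2)\,\omega^2+2gh\sqrt{R^2-r^2+g^2}\;\omega z+\big(r^2R^2-h^2(R^2+g^2)\big)z^2=r^2R^2(r^2-g^2-h^2),$$
where $\omega=\tfrac12(x^2+y^2+z^2+h^2-r^2-R^2)$ and $g^2+h^2<r^2$.
\end{enumerate}
Conversely, each of these surfaces contains two such arcs through each point of an open dense subset.
\end{theorem}

For the converse in items 4 and 5, note that each of the two circles sweeps the whole surface under rotation. The resulting families are transversal on an open dense set, because otherwise they would coincide.

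\begin{remark}
For $g=h=0$, item 5 is the torus with its meridians and Villarceau circles. The torus thus belongs to a two-parameter family of surfaces of revolution carrying circles of the same two radii.
\end{remark}

\section{Circles whose planes meet at a constant angle}\label{sec-planes}

Assume that the planes of $a_p$ and $b_p$ meet at an angle $\alpha$. Their unit normals then satisfy $n_1(v)\cdot n_2(u)=\cos\alpha$ for all $(u,v)$ in an open set. Two nonparallel values of $n_1$ would leave at most two values for $n_2$. So one of the normals is constant, and we may assume that the circles $a_p$ are horizontal.

If $\alpha=0$, then all circles are horizontal. Since each $a_p$ meets each $b_q$, they lie in one plane. Assume now that $\alpha>0$.

\subsection*{Case \textup{(S)}}

The axes of $a_p$ and $b_q$ meet at the center of their common sphere. So the vertical plane through the axis of $b_q$ contains the axes of all $a_p$.

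Suppose that two of these vertical planes differ. Then the circles $a_p$ have a common axis, and $b_q$ lies on a sphere centered on it. That sphere contains every $a_p$, since $a_p$ meets $b_q$. This is excluded.

So all axes lie in one vertical plane. This leaves at most two directions for $n_2$, and hence $n_2$ is constant as well. Put $\ell_i(p)=n_i\cdot p$. The function $|p|^2$ is affine on each circle, and every circle is symmetric in our vertical plane. Choose the origin in that plane. Then $|p|^2$ is an affine function of $\ell_2$ on each circle of the first family, and of $\ell_1$ on each circle of the second.

Take two circles of the second family with different values of $\ell_2$. Interpolating linearly between them along the circles $a_p$ gives
\begin{equation}\label{eq-quadric}
|p|^2+c\,(n_1\cdot p)(n_2\cdot p)+\ell(p)=0
\end{equation}
on $U$, with $c$ constant and $\ell$ affine. Conversely, the planes orthogonal to $n_1$ or $n_2$ cut such a quadric in circles.

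\subsection*{Case \textup{(X)}}

The height $z$ depends only on $v$. So all general circles of the second family have the same maximal and minimal heights. They also have the same slope, hence the same radius $\rho$.

Replace $v$ by the angle $t$ on one of these circles, measured from its highest point. On each nearby circle, the point with the same parameter has the same height. By continuity it also has the same angle $t$. Identify the horizontal plane with $\C$. Then the horizontal projection of the surface is
$$Z(u,t)=c(u)+e(u)Z_0(t),\qquad Z_0(t)=\rho\,(\cos\alpha\cos t+i\sin t),\qquad |e(u)|=1.$$
For general $t$, the function $Z(\cdot,t)$ parametrizes a circle birationally. It is therefore a fractional linear function of $u$. In particular, $c$ and $e$ are rational functions.

If $e$ is constant, then $Y$ is translational. Otherwise $e$ has a pole $u_*$ on the Riemann sphere. For all values of $Z_0$ but at most one, $c+eZ_0$ has a pole at $u_*$. Being fractional linear, it has no other pole, and this one is simple. Using two such values, we see that $c$ and $e$ have at most a simple pole at $u_*$ and no other poles. Hence $c=c_0+c_1e$ with constants $c_0,c_1$, and
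$$Z-c_0=e(u)\big(c_1+Z_0(t)\big).$$
So the second family arises from one circle by rotation about a vertical line. This gives the third list.

\begin{theorem}[constant angle between the planes]\label{th-planes}
Suppose that through each point of a surface there pass two transversal circular arcs contained in it whose planes meet at the angle $\alpha$. If $\alpha=0$, the surface is made of planes. If $0<\alpha\le\pi/2$, it is made of the following:
\begin{enumerate}
\item the quadrics \eqref{eq-quadric}, where the unit vectors $n_1$ and $n_2$ form the angle $\alpha$, including spheres;
\item translational surfaces generated by circles whose planes meet at the angle $\alpha$;
\item surfaces swept by a circle rotating about a line which is skew to the axis of the circle and forms the angle $\alpha$ with it.
\end{enumerate}
Conversely, each of these surfaces contains two such arcs through each point of an open dense subset.
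\end{theorem}

\section{Simply connected surfaces}\label{sec-global}

We now drop the metric constraints and impose a topological one. The two circles through a point are distinct but may be tangent. The first lemma removes this complication. It is a version of the theorem on tangent circles in \cite{OT} which requires tangency only on a dense set.

\begin{lemma}\label{l-tangent}
On a $C^\infty$ surface without umbilics, the points where arcs of two distinct circles contained in the surface are tangent form a nowhere dense set.
\end{lemma}

\begin{proof}
Let $p$ be such a point. By Meusnier's theorem both circles lie on one sphere or plane tangent to the surface at $p$. Let $k$ be its curvature. Write the surface as a graph $z=f(x,y)$ over the tangent plane. Both arcs lie in the zero set of
$$h=f-\tfrac k2(x^2+y^2+f^2).$$
The Hessian of $h$ at $p$ is nonzero, because $p$ is not an umbilic. If it were nondegenerate, the zero set would consist of two transversal curves, and the arcs would coincide near $p$.

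So $k$ is a principal curvature, and the common tangent is its principal direction, say the $x$-axis. Substituting an arc $y=O(x^2)$ into $h=0$ gives $f_{xxx}(p)=0$. This says that the derivative of this principal curvature in its own direction vanishes at $p$.

Suppose that such points are somewhere dense. Then those belonging to one of the two principal curvatures are dense in an open set, and the derivative vanishes on the whole of that set. There the curvature sphere is constant along each corresponding line of curvature and touches the surface along it. So $h$ vanishes to second order on the line through $p$. Since its Hessian is nonzero, it has no other zeros near $p$. This leaves no room for two distinct circles.
\end{proof}

\begin{theorem}[characterization of planes and spheres]\label{th-sphere}
Let $\Phi\subset\R^3$ be a connected, simply connected, complete $C^\infty$ surface. Suppose that through each point there pass arcs of two distinct circles, the arcs being contained in $\Phi$. Then $\Phi$ is a plane or a sphere.
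\end{theorem}

\begin{proof}
Take a nonempty open subset of $\Phi$. If it consists of umbilics, it contains a spherical piece. Otherwise, by Lemma~\ref{l-tangent}, it contains an open set on which the two arcs are transversal, and Proposition~\ref{p-normal} applies there. So $\Phi$ is analytic by Lemma~\ref{l-global}.

If $\Phi$ has a spherical piece, it is a plane or a sphere by analyticity and completeness. Assume that it has none.

Each circular arc in $\Phi$ extends to a full circle in $\Phi$. Indeed, an arc has finite length, so its endpoints lie in $\Phi$ by completeness, and it continues past them by analyticity.

Any two intersecting circles in $\Phi$ are cospherical. This is clear if they are tangent. If they cross, they meet a second time, because intersection numbers modulo $2$ vanish on a simply connected surface. Hence Proposition~\ref{p-normal} gives case (S).

For a point $p$ consider the bilinear form $\beta_p(u,v)=\ip{\hat p}{\sigma(u,v)}$. Define
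$$a(v)=\{p:\beta_p(\cdot,v)=0\},\qquad b(u)=\{p:\beta_p(u,\cdot)=0\}.$$
We have $\det\beta_p=0$ on $U$, hence on all of $\Phi$.

Suppose that $\beta_p=0$ for some $p\in\Phi$. Then all circles of the grid pass through $p$ and touch the tangent plane there. An inversion centered at $p$ turns them into lines parallel to one plane. In a small part of the grid away from $p$, each line of one family meets each line of the other. So these lines lie in one plane, and $\Phi$ has a spherical piece. This is excluded.

Thus $\beta_p$ has rank $1$ everywhere on $\Phi$. Each $p\in\Phi$ lies in exactly one set $a(v)$ and exactly one set $b(u)$, and $v$ is an analytic function on $\Phi$ with values in the projective line.

Let $c\subset\Phi$ be any circle. If $v$ is constant on $c$, then $c=a(v)$. Otherwise $c$ meets infinitely many level curves of $v$ at points where $dv\ne0$. The corresponding sets $a(v)$ are circles or lines. At most one is a line, since otherwise all of $\sigma$ would pass through infinity. The others are circles contained in $\Phi$, hence cospherical with $c$. So the line of spheres containing $c$ meets infinitely many lines of one regulus. It then belongs to the other regulus, which means that $c=b(u)$.

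Therefore the only possible circles in $\Phi$ through $p$ are $a(v(p))$ and $b(u(p))$. By hypothesis both occur. So the circles $a(v)$ partition $\Phi$.

This is impossible. One of these circles bounds a closed disk in $\Phi$. Consider the disks inside it bounded by circles of the partition. A chain of such disks has a common point, and the circle through that point bounds a disk contained in all of them. By Zorn's lemma there is a minimal disk. But the circle through an interior point of it bounds a smaller one.
\end{proof}

\begin{remark}
The hypothesis is needed at every point. An ellipsoid with three different axes contains two circles through each point except its four umbilics.
\end{remark}

\section{Conclusion and future research}\label{sec-conclusion}

We have determined the surfaces carrying two families of circles under each of three metric constraints. Congruent nodes leave only Dupin cyclides, planes, and spheres. Constant radii or a constant angle between the planes leave translational surfaces, some quadrics, and quartics of revolution. We have also shown that planes and spheres are the only complete simply connected smooth surfaces with two circles through each point.

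Several questions remain. For $C^1$ surfaces our theorems describe the pieces, but not the ways in which different pieces can be joined. Such joints matter in design, because they could enlarge the supply of shapes considerably. It would also be useful to prescribe the radius in just one of the two families; Lemma~\ref{l-linear} covers the case in which that family is linear. Finally, formula \eqref{eq-gram} holds in every dimension, and it is natural to ask for the three lists in $\R^n$.

\end{document}
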